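\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hh}{\mathcal H}
\newcommand{\vv}{\mathcal V}
\newcommand{\zz}{\mathcal Z}
\newcommand{\ee}{\mathcal E}
\newcommand{\oo}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sp}{\mathrm{Sp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title[Real zero loci]{Real zero loci of an admissible normal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G20, 14D07, 14C30}

\begin{abstract}
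We prove that the zero locus of a generic admissible normal function of
weight $-1$ or $-2$ on a curve remains finite when zero is replaced by a
compact torus of real codimension at least two, apart from real algebraic
arcs along which a quotient of the variation has a real structure. In weight
$-2$ it follows that, with two explicit exceptions, the whole torsion locus
is finite, with a bound independent of the normal function.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth, connected, complex quasi-projective variety of dimension
$n\geq1$, and let $\hh$ be a polarized variation of torsion-free integral
Hodge structure of weight $w<0$ on $S$. An admissible normal function in the
sense of Saito~\cite{Sa} is an extension $\vv$ of $\ZZ(0)$ by $\hh$ in the
category of admissible variations of mixed Hodge structure. It determines a
section $\nu$ of the family $J(\hh)$ of intermediate Jacobians, whose fibers
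have complex dimension $g$, say. Brosnan and Pearlstein~\cite{BP1} proved
that the zero locus of $\nu$ is algebraic when $S$ is a curve and $w=-1$. This
is now known for all $S$ and $w$; see \cite{BP2,Sch,KNU,BBKT}.

Throughout this paper $w$ is $-1$ or $-2$. As in~\cite{KT}, we call $\nu$
\emph{generic} if the algebraic monodromy group of $\vv$ contains all
translations by the fiber $H$ of $\hh$. Up to isogeny, every normal function
is the sum of a constant one and one which is generic in a subvariation.
The natural strengthening of~\cite{BP1} is the following case of the
Zilber--Pink conjecture~\cite{Kl}.

\begin{conjecture}\label{conj}
Let $\nu$ be a generic admissible normal function on a curve, with $g\geq2$.
Then $\nu(s)$ is torsion for only finitely many $s$.
\end{conjecture}

This is known for tori~\cite{La} and for abelian schemes (see \cite{MZ,GH}),
by arguments which use the Galois conjugates of a torsion point. For a
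general $\hh$ no such Galois action is available, and the results of
\cite{BU,KT,GZ} control only the positive-dimensional components of the
torsion locus.

On a sector in $S$, Deligne's grading of $\vv_s$ is given by a vector
$\beta(s)\in H_\CC$, and $\nu(s)$ is zero, or torsion, exactly when $\beta(s)$
is integral, or rational. We study the larger loci
$\zz_T=\{s:\beta(s)\in T\}$, where $T\subset H_\RR$ is a real algebraic set.
Our main result (Theorem~\ref{thm-main}) is that, if $S$ is a curve, $\nu$ is
generic and $\dim T\leq 2g-2$, then $\zz_T$ consists of finitely many points
and finitely many \emph{mirrors}, in number bounded independently of $\nu$. A
mirror is a real algebraic arc along which a non-zero quotient of $\hh$ has a
rational involution $\tau$ exchanging the Hodge types $(p,q)$ and $(q,p)$. The
bound $2g-2$ is optimal, and mirrors do occur (Remark~\ref{rk-sharp}). We
obtain the following.
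\begin{enumerate}
\item[(a)] If $w=-1$, the theorem of~\cite{BP1} holds, up to mirrors, with
zero replaced by any real subtorus of codimension two. Thus only two of the
$2g$ integrality conditions are needed (Corollary~\ref{cor-subtorus}).
\item[(b)] If $w=-2$, Conjecture~\ref{conj} holds, with a bound depending only
on $\hh$, unless $h^{-1,-1}=1$ or $\hh$ has a mirror on which $\tau$ is the
identity on $H^{-1,-1}$ (Theorem~\ref{thm-torsion}).
\item[(c)] If $w=-2$ and $n$ is arbitrary, the torsion locus, isolated points
included, is not Zariski dense under a numerical condition on the monodromy
representation (Theorem~\ref{thm-dense}).
\end{enumerate}
Weight $-2$ is the weight of the regulators of classes in $K_1$, and
Corollary~\ref{cor-abelian} applies (b) and (c) to such classes on abelian
schemes. We do not prove Conjecture~\ref{conj} in the two cases excluded in
(b). For $w=-1$ we reach only the torsion points which lie in a given subtorus
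of codimension two.

The proof runs as follows. By o-minimality, $\zz_T$ is a finite union of real
analytic cells, so on a curve it suffices to show that:
\begin{itemize}
\item[(*)] Every cell $R$ of positive dimension is a mirror.
\end{itemize}
To do this we complexify $R$ inside the product of $S$ with its complex
conjugate. The Ax--Schanuel theorem of Chiu~\cite{Ch} and
Gao--Klingler~\cite{GK} forces the complexification to be an algebraic curve.
The unipotent radical of the monodromy group of that curve then produces
$\tau$.

The idea of enlarging the torsion locus to the locus where $\vv_s$ splits over
$\RR$ is used by Acu\~na, Akman and Kerr~\cite{AAK}, who prove finiteness for
certain classes in $K_2$ of curves. For some constant algebraic groups,
intersections with the maximal compact subgroup were studied by Corvaja,
Masser and Zannier~\cite{CMZ} and by Jones and Schmidt~\cite{JS}, and
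combining complex conjugation with functional transcendence is in the spirit
of that work.

\section{Real zero loci}

In this section we define the loci $\zz_T$ and cut them into cells. We first
fix notation for gradings and monodromy.

\subsection*{Gradings}
On the universal cover $\tilde S$ of $S$, the variation $\vv$ consists of a
fixed $\QQ$-vector space $V$ with a lattice $V_\ZZ$, a subspace $H$ with
$V/H=\QQ$, and a holomorphically varying filtration $F(s)$ of $V_\CC$. Fix
$e\in V_\ZZ$ lifting $1$. The summand $I^{0,0}$ of Deligne's bigrading of
$\vv_s$ is a line, and it contains a unique vector $e+\beta(s)$ with
$\beta(s)\in H_\CC$. Deligne's grading kills this vector and acts by $w$ on
$H$. Up to a sign convention, $\nu(s)$ is the class of $\beta(s)$ in
$H_\CC/(F^0H+H_\ZZ)$.

A real vector of $F^0(s)$ defines a morphism $\RR(0)\to\vv_s\otimes\RR$, so it
lies in $I^{0,0}$. Hence, for $b\in H_\RR$,
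\begin{equation}\label{eq-beta}
 \beta(s)=b\iff e+b\in F^0(s)\iff \beta(s)-b\in F^0(s).
\end{equation}
In particular $\nu(s)=0$ if and only if $\beta(s)\in H_\ZZ$, and $\nu(s)$ is
torsion if and only if $\beta(s)\in H$.

Since $w<0$, we have $F^0H\cap\bar F^0H=0$. Let $v\in F^0(s)$ lift $1$. Then
$v$ can be corrected by an element of $F^0H$ to a real vector if and only if
the class
\begin{equation}\label{eq-delta}
 \delta(s)=v-\bar v\in H_\CC/(F^0H+\bar F^0H)
\end{equation}
vanishes. If $w=-1$ this quotient is zero, so $\beta(s)$ is always real. If
$w=-2$ it is $H^{-1,-1}$.

\subsection*{Monodromy}
By the \emph{monodromy group} of a variation we mean the identity component of
the Zariski closure of the image of the fundamental group. We use three
standard facts about admissible, graded-polarized variations of integral mixed
Hodge structure.
\begin{enumerate}
\item[(M1)] The monodromy group acts on $\Gr^W$ through a reductive group
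\cite[\S4.2]{De}, \cite{Schmid}.
\item[(M2)] It is a normal subgroup of the Mumford--Tate group of a very
general fiber~\cite{An}.
\item[(M3)] The global flat sections form a constant subvariation
\cite[(4.19)]{SZ}.
\end{enumerate}

Let $G$ and $G_0$ be the monodromy groups of $\vv$ and $\hh$. For
$u\in H_\CC$, let $t_u$ be the automorphism of $V_\CC$ which fixes $H_\CC$
pointwise and sends $e$ to $e+u$. By (M1), the unipotent radical of $G$ is the
kernel of $G\to G_0$, so it is $\{t_u:u\in U\}$ for a subspace $U\subset H$.
By (M2), $U$ is a Hodge substructure at a very general point, and hence at
every point by continuity. By definition, $\nu$ is generic if $U=H$.

Suppose that the class of $\nu$ in $H^1(S,\hh_\ZZ)$ is zero. Then (M3) gives a
global flat section of $F^0$ lifting $1$, so $\nu$ is \emph{constant}: it is
the image of a global flat section of $\hh_\CC$. If $U=0$ then $G$ is
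reductive, so the local system splits over $\QQ$ and a non-zero multiple of
$\nu$ is constant. In general, the projection of a multiple of $\nu$ to $U$ is
generic, and its projection to $U^\perp$ has a constant multiple. This
justifies our restriction to generic normal functions.

\subsection*{Sectors}
Cover a normal crossing compactification of $S$ by finitely many coordinate
polydisks, each relatively compact in a larger one. Cover their intersections
with $S$ by finitely many products of disks and angular sectors. We call these
products \emph{sectors}, lift each to $\tilde S$, and write $\Omega$ for their
disjoint union. For a non-empty real algebraic set $T\subset H_\RR$, put
\[
 \zz_T=\{s\in\Omega:\beta(s)\in T\},\qquad c(T)=2g-\dim T.
\]
If $w=-1$ then $c(T)$ is the codimension of $T$ in $H_\RR$. If $w=-2$ it is
this codimension plus $h^{-1,-1}$.

Take roots of the boundary coordinates $s_j$ to make the local monodromy
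unipotent. By admissibility, on a sector we then have
\[
 F(s)=\exp\Bigl(\sum_j\frac{\log s_j}{2\pi i}N_j\Bigr).\Psi(s),
\]
where the $N_j$ are commuting nilpotent operators and $\Psi$ is holomorphic
near the closed polydisk \cite[\S2]{BP2}. Therefore $F$ and $\beta$ are
definable on $\Omega$ in the structure $\RR_{\mathrm{an},\exp}$. This structure
is o-minimal and has analytic cell decomposition~\cite{DM}. So each member of a
definable family of sets is a union of boundedly many connected real analytic
submanifolds, which we call \emph{cells}.

Choose admissible normal functions whose classes generate the group of all
such classes in the finitely generated group $H^1(S,\hh_\ZZ)$, and let
$\beta_1,\dots,\beta_l$ be their vectors. An arbitrary $\nu$ differs from an
integral combination of them by a constant, so
\[
 \beta(s)\equiv a_0+a_1\beta_1(s)+\dots+a_l\beta_l(s)\mod F^0(s)
\]
for some $a_0\in H_\CC$ and $a_1,\dots,a_l\in\ZZ$. Allow $a_1,\dots,a_l$ to be
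real, and write $T$ as the zero set of one real polynomial of degree at most
$d$. By \eqref{eq-beta}, all the sets $\zz_T$ then belong to a single definable
family. This proves:

\begin{lemma}\label{lem-cells}
The set $\zz_T$ is a union of at most $C$ cells, where $C$ depends only on
$\hh$, $\Omega$ and $d$.
\end{lemma}

\section{The doubled variation}

In this section $\nu$ is generic, and $R$ is a connected real analytic
submanifold of a sector. We assume that $R$ has dimension $k\geq1$ and is
Zariski dense in $S$. Our aim is to bound the number of algebraic relations
between $F(s)$ and $\bar F(s)$ along $R$.

\subsection*{Complexification}
Let $S^c$ be the complex conjugate variety. It has the same underlying
topological space as $S$. The local system and weight filtration of $\vv$,
together with the filtration $\bar F$, form a graded-polarizable variation
$\vv^c$ on $S^c$. It is admissible, because conjugation replaces a limit
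filtration by its conjugate and a monodromy logarithm by its negative.

Embed $R$ diagonally in $S\times S^c$, and let $X'$ be its Zariski closure. By
analyticity, $X'$ is irreducible and every non-empty open subset of $R$ is
Zariski dense in it. The intersection of $X'$ with the diagonal is a real
algebraic subset of $S$, of real dimension at most $\dim X'$, which contains
$R$. Let $X$ be the smooth locus of $X'$, and fix $x\in R$ with $(x,x)\in X$.

Choose a real analytic parametrization $\phi$ of $R$ with $\phi(0)=x$, and
extend it holomorphically to a neighborhood of $0$ in $\CC^k$. Since the
diagonal is totally real, $t\mapsto(\phi(t),\phi(\bar t))$ parametrizes a germ
$A$ of a $k$-dimensional complex submanifold of $S\times S^c$. Any complex
analytic set which contains $R$ contains $A$. Thus $A$ lies in $X$ and is
Zariski dense there.

On $X$ we have the admissible variation
$\vv^\sharp=p_1^*\vv\oplus p_2^*\vv^c$. Near $(x,x)$ its period map is
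\[
 \Phi(s,s')=(F(s),\bar F(s'))\in\Fl\times\Fl,
\]
where $\Fl$ is the appropriate flag variety of $V_\CC$. Let
$G^\sharp\subset G\times G$ be its monodromy group at $(x,x)$. As in \S2, (M1)
and (M2) show that the unipotent radical of $G^\sharp$ is given by a subspace
$U^\sharp\subset H\oplus H$, which is a Hodge substructure for
$F(s)\oplus\bar F(s')$ at every point of $X$ near $(x,x)$.

\subsection*{The involution}
Both projections of $X$ are dominant, so they map $\pi_1(X)$ onto subgroups of
finite index. Hence $G^\sharp$ surjects onto each factor $G$. A surjection of
connected algebraic groups is surjective on unipotent radicals. Since $\nu$ is
generic, $U^\sharp$ therefore surjects onto each factor $H$.

The anti-regular involution $(s,s')\mapsto(s',s)$ fixes $R$ pointwise. It
therefore restricts to a homeomorphism of $X$ which fixes the base point and
interchanges $p_1$ and $p_2$. Consequently $G^\sharp$ and $U^\sharp$ are stable
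under the exchange of the two factors. Put
\[
 K=\{u:(u,0)\in U^\sharp\}=\{u:(0,u)\in U^\sharp\}.
\]
Then $U^\sharp/(K\oplus K)$ is the graph of an automorphism $\tau$ of $H/K$,
and $\tau=\tau^{-1}$ by symmetry.

Because $U^\sharp$ is normal in $G^\sharp$, the subspace $K$ is $G_0$-stable
and $\tau$ intertwines the two actions of $G^\sharp$ on $H/K$. Because
$U^\sharp$ is a Hodge substructure, so is $K$, and $\tau F(s)=\bar F(s)$ on
$H/K$ for $s\in R$ near $x$. These last two conditions are real analytic in
$s$, so they hold on all of $R$. In summary:

\begin{prop}\label{prop-tau}
There are a $G_0$-stable subspace $K\subset H$ and an involution $\tau$ of
$H/K$, possibly the identity, such that:
\begin{enumerate}
\item[(a)] $U^\sharp=\{(u_1,u_2):u_2=\tau u_1\text{ in }H/K\}$;
\item[(b)] $\tau\gamma_1=\gamma_2\tau$ on $H/K$ for all
$(\gamma_1,\gamma_2)\in G^\sharp$;
\item[(c)] at each point of $R$, the subspace $K$ is a Hodge substructure and
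$\tau$ maps $(H/K)^{p,q}$ onto $(H/K)^{q,p}$.
\end{enumerate}
If $\dim X=2n$ then $G^\sharp=G\times G$, so $K=H$.
\end{prop}

\subsection*{Algebraic relations}
We use the mixed Ax--Schanuel theorem in the following form.

\begin{thm}[\cite{Ch,GK}]\label{thm-AS}
Let $X$ be a smooth, connected, quasi-projective variety carrying an
admissible, graded-polarized variation of integral mixed Hodge structure. Its
local period map $\Phi$ takes values in a single orbit $\check D$ of the
complex points of the monodromy group. If $A$ is a germ of a complex
submanifold which is Zariski dense in $X$, then the Zariski closure of the
graph of $\Phi|_A$ in $X\times\check D$ has dimension at least
$\dim A+\dim\check D$.
\end{thm}

The usual statement is that, if the inequality fails, $A$ lies in a proper
weakly special subvariety of $X$. Such subvarieties are algebraic, so this is
excluded by the density of $A$.

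Apply the theorem to $\vv^\sharp$, and let $\Sigma$ be the Zariski closure of
the graph. It is irreducible, of codimension at most $\dim X-k$ in
$X\times\check D$. Consider the morphism
\[
 j:U^\sharp_\CC\to X\times\check D,\qquad
 (u_1,u_2)\mapsto\bigl((x,x),\,t_{u_1}F(x),\,t_{u_2}\bar F(x)\bigr).
\]
We have $j(0)\in\Sigma$. Since the source and target of $j$ are smooth, every
component of $j^{-1}(\Sigma)$ has codimension at most $\dim X-k$.

Now let $\ee\subset\Fl\times\Fl$ be a locally closed algebraic set containing
$\Phi(R)$. Its closure contains $\Phi(A)$, and hence the projection of
$\Sigma$. Moreover $\ee$ agrees with its closure near $\Phi(x,x)$. We have
shown:

\begin{prop}\label{prop-key}
Let $\ee\subset\Fl\times\Fl$ be a locally closed algebraic set which contains
$(F(s),\bar F(s))$ for all $s\in R$. Then
\[
 \{(u_1,u_2)\in U^\sharp_\CC:(t_{u_1}F(x),t_{u_2}\bar F(x))\in\ee\}
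\]
has codimension at most $\dim X-k$ in $U^\sharp_\CC$ at the origin.
\end{prop}

\section{Mirrors}

We continue to assume that $\nu$ is generic, and we now take $R$ to be a cell
of $\zz_T$ which is Zariski dense in $S$.

\subsection*{The equations of $\zz_T$}
Let $T_\CC\subset H_\CC$ be the Zariski closure of $T$. Its complex dimension
is $\dim T$, and $T_\CC\cap H_\RR=T$. Let $\oo\subset\Fl\times\Fl$ be the
Zariski open set of pairs $(F_1,F_2)$ such that neither $F_1^0$ nor $F_2^0$
lies in $H_\CC$ and $F_1^0H\cap F_2^0H=0$. Define
\[
 \ee_T=\{(F_1,F_2)\in\oo:F_1^0\cap F_2^0\cap(e+T_\CC)\neq\emptyset\}.
\]
Over $\oo$, the diagonal map
\[
 \iota:H_\CC\to H_\CC/F_1^0H\oplus H_\CC/F_2^0H
 =V_\CC/F_1^0\oplus V_\CC/F_2^0
\]
is a fiberwise injective map of vector bundles, hence a closed embedding. The
set $\ee_T$ is the preimage of $\iota(\oo\times T_\CC)$ under the section
$(-e,-e)$, so it is closed in $\oo$. By \eqref{eq-beta}, it contains
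$(F(s),\bar F(s))$ for all $s\in R$.

We now work at the point $x$. Put $b=\beta(x)$, and let
\[
 \pi:H_\CC\oplus H_\CC\to H_\CC/F^0H\oplus H_\CC/\bar F^0H
\]
be the projection. Its target has dimension $2g$. Since
$e+b\in F^0\cap\bar F^0$, a vector $e+y$ lies in
$t_{u_1}F^0\cap t_{u_2}\bar F^0$ if and only if $\pi(u_1,u_2)=\iota(y-b)$.
Proposition~\ref{prop-key} therefore gives
\begin{equation}\label{eq-codim}
 \operatorname{codim}\bigl(U^\sharp_\CC\cap\pi^{-1}\iota(T_\CC-b),\,
 U^\sharp_\CC\bigr)\leq\dim X-k.
\end{equation}
If $\dim X=2n$ then $U^\sharp=H\oplus H$, and \eqref{eq-codim} reads
$c(T)\leq2n-k$. So $c(T)\geq2n$ forces $\dim X<2n$. The cells which are not
Zariski dense in $S$ lie in proper complex subvarieties, and we conclude:

\begin{thm}\label{thm-real}
If $\nu$ is generic and $c(T)\geq2n$, then the image of $\zz_T$ in $S$ lies in
a proper real algebraic subset.
\end{thm}

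\subsection*{Curves}
Let $S$ be a curve. A \emph{mirror} of $\hh$ is a real analytic arc $R$ in a
sector, contained in a real algebraic curve of $S$, together with a
$G_0$-stable subspace $K\neq H$ and an involution $\tau$ of $H/K$ which
normalizes the image of $G_0$ and satisfies Proposition~\ref{prop-tau}(c). We
write $H^+\subset H$ for the preimage of $\ker(1-\tau)$.

Assume that $c(T)\geq2$, and let $R$ be a cell of $\zz_T$ of positive
dimension. It is automatically Zariski dense in $S$. By the above,
$1\leq k\leq\dim X<2$. Thus $R$ is an arc of a real algebraic curve, and the
right side of \eqref{eq-codim} is zero. Since $\iota(T_\CC-b)$ is Zariski
closed, this means that
\begin{equation}\label{eq-incl}
 \pi(U^\sharp_\CC)\subset\iota(T_\CC-b).
\end{equation}
For $u\in H^+_\RR$ we have $(u,u)\in U^\sharp_\RR$ and $\pi(u,u)=\iota(u)$.
Hence $b+H^+_\RR\subset T$.

If $w=-1$ then $T\neq H_\RR$, so $K\neq H$ and $R$ is a mirror. In this case
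$\tau$ exchanges the complementary subspaces $F^0$ and $\bar F^0$ of
$(H/K)_\CC$. So $\tau$ has trace zero, and $\dim H^+\geq g$.

Suppose that $w=-2$. By \eqref{eq-incl}, we have
$u_1-u_2\in F^0H+\bar F^0H$ for all $(u_1,u_2)\in U^\sharp_\CC$. Therefore
$K^{-1,-1}=0$, and $\tau$ is the identity on $(H/K)^{-1,-1}$ at $x$. The same
holds along $R$, since the trace of an involution is constant in a continuous
family.

We claim that $K=0$. Pass to a finite \'etale cover on which the monodromy lies
in $G$. The orthogonal projector onto $K$ is then flat, and it is a Hodge
class at one point. By (M3), $K$ and $K^\perp$ are subvariations. The variation
$\vv/K^\perp$ has $\Gr_F^{-1}=0$, so its $F^0$ is flat by Griffiths
transversality. Since $K_\CC=F^0K\oplus\bar F^0K$, the intersection
$F^0\cap\bar F^0$ is a flat line mapping isomorphically onto $\CC(0)$. Thus $G$
fixes a lift of $1$ in $(V/K^\perp)_\CC$. But $G$ contains every translation
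$t_u$, so $K=0$.

This proves $(*)$. Together with Lemma~\ref{lem-cells}, it gives our main
result.

\begin{thm}\label{thm-main}
Let $\nu$ be a generic admissible normal function of weight $-1$ or $-2$ on a
curve. Let $T\subset H_\RR$ be the zero set of a real polynomial of degree at
most $d$, with $\dim T\leq2g-2$. Then $\zz_T$ is a union of at most $C$ points
and mirrors, where $C$ depends only on $\hh$, $\Omega$ and $d$. For each of
these mirrors, $T$ contains a translate of $H^+_\RR$, and:
\begin{enumerate}
\item[(a)] if $w=-1$, then $\dim H^+\geq g$;
\item[(b)] if $w=-2$, then $K=0$ and $\tau$ is the identity on $H^{-1,-1}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-subtorus}
Let $\nu$ be generic of weight $-1$ on a curve, and let $\Theta$ be a coset of
a closed subgroup of $H_\RR/H_\ZZ$ of codimension at least $2$. Then
$\{s\in\Omega:\nu(s)\in\Theta\}$ is a finite union of points and mirrors. It is
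finite if $\hh$ has no mirror or if $\dim\Theta<g$.
\end{cor}

\begin{proof}
Deligne's grading has a limit at each puncture along each
sector~\cite[\S3]{BP1}, so $\beta$ is bounded on $\Omega$. Its image therefore
meets only finitely many of the affine subspaces of $H_\RR$ lying over
$\Theta$. Take $T$ to be their union.
\end{proof}

For $\Theta=\{0\}$ this is the theorem of~\cite{BP1}. If $\Theta$ is invariant
under monodromy, the locus is a subset of $S$ and does not depend on the
sectors. For example, suppose that a curve generates an abelian variety $B$,
and that no non-zero quotient of $B$ is isogenous to its complex conjugate.
Then the curve meets every coset of every real subtorus of codimension two in
a finite set.

\begin{rk}\label{rk-sharp}
The bounds on $c(T)$ in Theorems~\ref{thm-real} and~\ref{thm-main} are optimal.
Let $S$ be a simple abelian variety which is not isogenous to $S^c$, let $\nu$
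be the identity map, and let $T$ be a line through the origin, so that
$c(T)=2n-1$. The Zariski closure in $S\times S^c$ of any segment of the
corresponding one-parameter subgroup is an abelian subvariety surjecting onto
both factors. It is therefore all of $S\times S^c$.

Mirrors cannot be omitted either. Suppose that $\tau$ is an involution of $V$
which preserves $H$, acts trivially on $V/H$, and satisfies
$\tau F(s)=\bar F(s)$ along an arc $R$. This happens along the real points when
$\nu$ comes from a family of cycles defined over $\RR$. If $w=-1$, then $\tau$
fixes the unique real vector $e+\beta(s)$ of $F^0(s)$ lifting $1$. So
$\beta(R)$ lies in a translate of $H^+_\RR$, which has codimension $g$. If
$w=-2$, replace $v$ in \eqref{eq-delta} by $(v+\tau\bar v)/2$. Then
$v-\bar v$ lies in the $(-1)$-eigenspace of $\tau$. So $\delta$ vanishes on $R$
whenever $\tau$ is the identity on $H^{-1,-1}$.
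\end{rk}

\begin{rk}
Mirrors are nevertheless rare. Suppose that $n\geq2$, that $G_0$ acts
irreducibly on $H$, and that the period map of $\hh$ is an immersion. For each
of the countably many $\tau$, the strata of the real analytic set
$\{\tau F(s)=\bar F(s)\}\subset\tilde S$ are totally real, because one side of
the equation is holomorphic and the other anti-holomorphic. So they have real
codimension at least $n$. By the theorems of Lefschetz and Sard, almost every
linear curve section of $S$ has monodromy group $G_0$ and is transverse to all
these strata. Such a curve has no mirror.
\end{rk}

\section{The torsion locus in weight $-2$}

From now on $w=-2$ and $h=h^{-1,-1}$. The torsion locus is contained in the
image of $\zz_T$ for $T=H_\RR$, and $c(H_\RR)=h$. Call a mirror
\emph{exceptional} if $K=0$ and $\tau$ is the identity on $H^{-1,-1}$.
Theorem~\ref{thm-main} then gives:

\begin{thm}\label{thm-torsion}
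Let $\hh$ have weight $-2$ on a curve, with $h\geq2$. There is a constant $C$,
depending only on $\hh$, such that the torsion locus of every generic
admissible normal function lies in a union of at most $C$ points and
exceptional mirrors. If $\hh$ has no exceptional mirror, every such normal
function is torsion at no more than $C$ points.
\end{thm}

\subsection*{Arbitrary dimension}
We now allow any $n$, and treat a whole group of normal functions at once.
Assume that $G_0$ is non-trivial and acts irreducibly on $H_\CC$. Consider all
pairs $(s,\tau_0)$ in which $s\in\tilde S$ and $\tau_0$ is an involution of
$H_\CC$ which normalizes $G_0$ and maps each $H_s^{p,q}$ onto $H_s^{q,p}$. Let
$r$ be the least rank of $1-\tau_0$ on $H_s^{-1,-1}$ over all such pairs, and
put $r=h$ if there is none. On a curve, $r\geq1$ rules out exceptional mirrors.

Let $\nu_1,\dots,\nu_\rho$ be linearly independent over $\ZZ$, and regard
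$\nu=(\nu_1,\dots,\nu_\rho)$ as a normal function for $\hh\otimes\ZZ^\rho$.
Every $G_0$-stable subspace of $H\otimes\QQ^\rho$ has the form $H\otimes M$.
If $\nu$ were not generic, some non-trivial integral combination of the $\nu_i$
would therefore have $U=0$. A multiple of it would be constant, hence zero,
since $\hh$ has no non-zero global flat section. So $\nu$ is generic.

Let $\delta_i$ be the class \eqref{eq-delta} of $\nu_i$, and let
$\zz\subset\Omega$ be the definable set on which
$\delta_1,\dots,\delta_\rho$ are linearly dependent over $\CC$. Its image in
$S$ contains the torsion locus of every non-trivial integral combination of
the $\nu_i$. Suppose that this image is Zariski dense. Then $\zz$ has a Zariski
dense cell $R$, and we may apply \S3 to $\nu$ and $R$.

In Proposition~\ref{prop-tau} we have $K=H\otimes M$ for some
$M\subset\QQ^\rho$. If $M\neq\QQ^\rho$, then part (b) and Schur's lemma give
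$\tau=\tau_0\otimes\mu$, where $\tau_0$ normalizes $G_0$. After rescaling over
$\CC$ we have $\tau_0^2=1$ and $\mu^2=1$. By part (c), both $(x,\tau_0)$ and
$(x,-\tau_0)$ are among the pairs which define $r$.

Choose a basis of $\CC^\rho$ consisting of a basis of $M_\CC$ and lifts of
eigenvectors of $\mu$. In this basis $U^\sharp_\CC$ is a direct sum of $\rho$
subspaces of $H_\CC\oplus H_\CC$, each of which is the whole space or the graph
of $\pm\tau_0$. Its image in $(H^{-1,-1})^\rho$ under
$(u_1,u_2)\mapsto u_1-u_2$ is therefore a direct sum
\[
 P_1\oplus\dots\oplus P_\rho,\qquad \dim P_i\geq r.
\]
If $\dim X=2n$, then every $P_i$ has dimension $h$.

Let $\ee$ be the set of $(F_1,F_2)\in\oo$ with the following two properties.
First, $F_i^0$ meets $H_\CC\otimes\CC^\rho$ in a subspace of the form
$E_i\otimes\CC^\rho$. Second, if $v_i\in F_i^0$ lifts $1$, then the $\rho$
components of $v_1-v_2$ are linearly dependent in $H_\CC/(E_1+E_2)$. This set
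is closed in $\oo$, does not depend on the basis of $\CC^\rho$, and contains
$(F(s),\bar F(s))$ for $s\in R$. Applying $(t_{u_1},t_{u_2})$ adds $u_1-u_2$ to
$v_1-v_2$. By Proposition~\ref{prop-key}, the linearly dependent tuples
$(y_1,\dots,y_\rho)$ in a certain translate of $\bigoplus P_i$ form a set of
codimension at most $\dim X-1$.

On the other hand, in a dependent tuple some $y_i$ lies in the span of
$y_1,\dots,y_{i-1}$. This condition has codimension at least
$\dim P_i-\rho+1$. Hence $h-\rho+1\leq2n-1$ if $\dim X=2n$, and
$r-\rho+1\leq2n-2$ otherwise. We have proved:

\begin{thm}\label{thm-dense}
Let $\hh$ have weight $-2$ on a variety $S$ of dimension $n$, and suppose that
$G_0$ is non-trivial and acts irreducibly on $H_\CC$. Let $\Lambda$ be a group
of admissible normal functions of rank $\rho\geq1$. If
\[
 h\geq2n+\rho-1\qquad\text{and}\qquad r\geq2n+\rho-2,
\]
then the zero loci of all the non-torsion elements of $\Lambda$ lie in one
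proper Zariski closed subset of $S$.
\end{thm}

\subsection*{Abelian schemes}
Let $f:\mathcal A\to S$ be a polarized abelian scheme of relative dimension
$m\geq3$ with monodromy group $\Sp_{2m}$, and let $\hh$ be the primitive part
of $R^2f_*\ZZ(2)$. This representation of $\Sp_{2m}$ is absolutely irreducible.
Write $H^1(\mathcal A_s,\CC)=L\oplus\bar L$ for the Hodge decomposition. Then
$H^{-1,-1}$ is a hyperplane in $L\wedge\bar L$, so $h=m^2-1$.

To estimate $r$, let $(s,\tau_0)$ be a pair as above. All automorphisms of
$\mathfrak{sp}_{2m}(\CC)$ are inner, so by Schur's lemma $\tau_0$ is a scalar
multiple of $\wedge^2\gamma$ for some $\gamma\in\Sp_{2m}(\CC)$. The element of
$\mathfrak{sp}_{2m}(\CC)$ which is $1$ on $L$ and $-1$ on $\bar L$ acts by
$p-q$ on $H^{p,q}$. It anticommutes with $\tau_0$, so $\gamma$ exchanges $L$
and $\bar L$. Since $\tau_0^2=1$, the element $\gamma^2$ is central, so
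$\gamma^2=\pm1$.

Identify $L\otimes L$ with $L\wedge\bar L$ by
$y\otimes z\mapsto y\wedge\gamma z$. Then $\wedge^2\gamma$ becomes, up to sign,
the exchange of the two factors, whose eigenspaces have dimensions
$m(m\pm1)/2$. It follows that $r\geq m(m-1)/2-1$.
Theorems~\ref{thm-torsion} and~\ref{thm-dense} now give:

\begin{cor}\label{cor-abelian}
Let $\hh$ be the primitive part of $R^2f_*\ZZ(2)$ as above.
\begin{enumerate}
\item[(a)] If $S$ is a curve, there is a constant $C$ such that every
non-torsion admissible normal function for $\hh$ is torsion at no more than
$C$ points.
\item[(b)] Let $\Lambda$ be a group of admissible normal functions of rank
$\rho\geq1$. If $m(m-1)/2\geq2n+\rho-1$, then specialization at $s$ is
injective on $\Lambda\otimes\QQ$ for every $s$ in a dense Zariski open subset
of $S$.
\end{enumerate}
\end{cor}

\begin{rk}
Part (b) applies with $n=2m-1$ and $\rho=1$ as soon as $m\geq9$. This covers
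the primitive part of the regulator of Collino's higher cycle on hyperelliptic
Jacobians~\cite{Co}. Its torsion locus, isolated points included, is therefore
not Zariski dense in the moduli of hyperelliptic curves of genus at least $9$.
\end{rk}

\end{document}
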